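\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Vv}{\mathrm{V}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
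\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{Height on GIT quotients: a short proof of the Fundamental Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, in full generality, of the Fundamental Formula of Burnol and Maculan, which computes the height on a GIT quotient from the height of a semi-stable point and its local instability measures.

The proof uses neither Berkovich spaces nor any form of the Hilbert-Mumford criterion. At infinite places it rests on convexity and a triangle inequality in the group. At finite places it applies geometric reductivity to the inverse of a uniformiser.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

When a reductive group acts on a polarised arithmetic variety, the height of a semi-stable point is at least the height of its image in the quotient. The Fundamental Formula writes the difference as a sum of local terms.

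Burnol \cite{burnol} proved it for a projective space with Fubini-Study metrics, using the theorem of Kempf and Ness \cite{KN} and a $p$-adic counterpart of his own. Zhang \cite{zhang} considered arbitrary semi-positive metrics and showed that they induce continuous metrics on the quotient.

Maculan \cite[Theorem 1.6]{maculan} established the formula in general; see also \cite{maculanbook}. His proof has two local steps. The first compares the infima of an invariant plurisubharmonic function on an orbit and on a fibre of the quotient map, over any complete field. It uses Kempf's parabolic subgroup \cite{kempf} and, in the non-archimedean case, the scheme of parabolic subgroups and potential theory on Berkovich spaces. The second, adapted from Burnol, applies the Hilbert-Mumford criterion on the special fibre and lifts the resulting one-parameter subgroup. The recent treatment of the second step by Gotou and Okuyama \cite{GO} likewise uses this criterion, together with the lifting of tori and buildings.

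\medskip

In this paper we prove the same formula without these tools. We use geometric reductivity, on which the construction of the quotient already depends, the polar decomposition of a complex reductive group, and textbook algebra and analysis.

At an infinite place, we add a small multiple of the square of a hermitian norm to the plurisubharmonic function, minimise the sum on a fibre, and show that the minimum lies on a closed orbit. Closedness statements of this kind, and the use of strict convexity to prove them, are due to Kempf and Ness \cite{KN} for norms and to Azad and Loeb \cite{AL} for smooth strictly plurisubharmonic functions. For norms, the short proof of Losev \cite{losev} invokes the Hilbert-Mumford criterion, and the self-contained one of B\"ohm and Lafuente \cite{BL} goes through a study of torus actions; related growth estimates are in \cite{eberlein}. The obstacle to a direct compactness argument is that the stabiliser need not be compact. We remove it by reaching each point of the orbit with a \emph{shortest} element of the group, after which one triangle inequality suffices. We have not seen this step elsewhere.

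At a finite place, we show directly that a point with integral invariants has an integral point in its orbit, which replaces both local steps at once. This statement is not new: it is a form of semi-stable reduction in GIT, for which see \cite[Lemma 5.3]{mumford}, \cite{burnol} and \cite{LLLR}. The idea of looking for a quasi-section of the closure of the orbit is also classical. We give a complete proof, in which the invariant theory takes a few lines.

The Berkovich Kempf-Ness theory and the explicit lower bounds of \cite{maculan} are separate results, which we neither use nor reprove.

\subsection{Structure of the paper}
Section \ref{sec:statements} states the formula and derives it from two local theorems. Section \ref{sec:prelim} records the facts about reductive groups that we quote. The local theorems are proved in Sections \ref{sec:arch} and \ref{sec:finite}. Section \ref{sec:continuity}, which the formula does not need, recovers the continuity of the metric on the quotient.

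\subsection{Conventions}

\subsubsection{Groups and functions}
A reductive group scheme is affine and smooth, with connected reductive geometric fibres. Of a plurisubharmonic function we use only that its pull-back by a holomorphic map defined on $\C$ is subharmonic. In particular, singularities play no role.

\subsubsection{Places}
For a number field $K$ with ring of integers $\fo_K$, the set $\Vv_K$ consists of the finite places and of the embeddings $K \to \C$, so that a complex place is counted twice. For an embedding $v$ we put $\C_v = \C$. For a finite place $v$ above $p$, we write $\fo_v$ for the ring of integers of $K_v$ and $\C_v$ for a completed algebraic closure of $K_v$, with $|p|_v = p^{-[K_v:\Q_p]}$.

\subsubsection{Metrics and heights}
Let $\ol{\cL}$ be an invertible sheaf on a projective $\fo_K$-scheme, with a metric at each embedding. At a finite place $v$, a $\C_v$-point extends to the valuation ring of $\C_v$, and the generators of the pull-back of $\cL$ are given norm $1$. Thus a global section of $\cL$ has norm at most $1$, with equality exactly when it does not vanish at the reduction of the point. If $P$ is a $K$-point and $e \in P^\ast \cL$ is non-zero, then $\|e\|_{\cL,v} = 1$ for almost all $v$, and
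$$ [K:\Q]\, h_{\ol{\cL}}(P) = - \sum_{v \in \Vv_K} \log \|e\|_{\cL,v}. $$
We keep the symbol $\|\cdot\|_{\cL,v}$ for the metrics on powers of $\cL$.

\section{Statement of the main results} \label{sec:statements}

\subsection{Global result: the height on the quotient}

\subsubsection{Notation} \label{par:notation}
Let a reductive $\fo_K$-group scheme $\cG$ act on a flat projective $\fo_K$-scheme $\cX$, and let $\cL$ be an ample $\cG$-linearised invertible sheaf. For each embedding $\sigma : K \to \C$ we are given a continuous metric $\|\cdot\|_{\cL,\sigma}$, compatibly with complex conjugation, such that:
\begin{itemize}
\item $-\log \|s\|_{\cL,\sigma}$ is plurisubharmonic for each local holomorphic generator $s$;
\item some maximal compact subgroup of $\cG_\sigma(\C)$ preserves the metric.
\end{itemize}

Put $\cA_d = \Gamma(\cX, \cL^{\otimes d})$ and $\cA = \bigoplus_{d \ge 0} \cA_d$. The semi-stable locus $\cX^\sst$ is the union of the affine open sets $\cX_s = \{ s \neq 0\}$, for $s \in \cA_d^{\cG}$ and $d \ge 1$. By Seshadri \cite[Theorems 2 and 4]{seshadri}, the algebra $\cA^{\cG}$ is finitely generated and the natural morphism
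$$ \pi : \cX^\sst \longrightarrow \cY := \Proj \cA^{\cG} $$
is surjective.

Fix a sufficiently divisible $D \ge 1$. Then $\cM_D = \cO_{\cY}(D)$ is invertible and generated by $\cA_D^{\cG}$, and $\pi^\ast \cM_D = \cL^{\otimes D}|_{\cX^\sst}$. We regard $s \in \cA_D^{\cG}$ as a section of both $\cL^{\otimes D}$ and $\cM_D$. By construction, the affine open sets $\cY_s = \{ s \neq 0 \}$ cover $\cY$, and
\begin{equation} \label{eq:charts}
\pi^{-1}(\cY_s) = \cX_s, \qquad \cO(\cY_s) = \cO(\cX_s)^{\cG}.
\end{equation}
Taking invariants commutes with flat base change, so \eqref{eq:charts} remains true over $\fo_v$ and over $\C$.

\begin{deff}
For an embedding $\sigma$, a point $y \in \cY_\sigma(\C)$ and $t \in y^\ast \cM_D$, put
$$ \|t\|_{\cM_D,\sigma}(y) = \sup_{\pi(x) = y} \|\pi^\ast t\|_{\cL,\sigma}(x). $$
The \emph{height on the quotient} is $h_{\ol{\cM}} = \frac{1}{D} h_{\ol{\cM}_D}$.
\end{deff}

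The supremum is finite, because $t$ is a multiple of $s(y)$ for some $s \in \cA_D^{\cG}$, and $\|s\|_{\cL,\sigma}$ is bounded on the compact space $\cX_\sigma(\C)$.

\subsubsection{Instability measure}

\begin{deff}
The \emph{instability measure} of $x \in \cX(\C_v)$ is
$$ \iota_v(x) = - \log \sup_{g \in \cG(\C_v)} \frac{\|g e\|_{\cL,v}(gx)}{\|e\|_{\cL,v}(x)} \in [-\infty, 0], $$
for any non-zero $e \in x^\ast \cL$.
\end{deff}

If $s \in \cA_D^{\cG}$ does not vanish at $x$, then $g \cdot s(x) = s(gx)$ gives
\begin{equation} \label{eq:iota}
D\, \iota_v(x) = \log \|s\|_{\cL,v}(x) - \log \sup_{g \in \cG(\C_v)} \|s\|_{\cL,v}(gx).
\end{equation}

\begin{theo}[Fundamental Formula, {\cite[Theorem 1.6]{maculan}}] \label{thm:main}
For every $P \in \cX^\sst(K)$, only finitely many of the numbers $\iota_v(P)$ are non-zero, and
$$ h_{\ol{\cL}}(P) + \frac{1}{[K:\Q]} \sum_{v \in \Vv_K} \iota_v(P) = h_{\ol{\cM}}(\pi(P)). $$
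\end{theo}

\subsection{Local results}

\begin{theo} \label{thm:arch}
Let a complex reductive group $G$ act on an affine $\C$-scheme $X$ of finite type, and let $\pi : X \to \Spec \cO(X)^G$ be the quotient map. Let $u : X(\C) \to \R$ be continuous, plurisubharmonic, bounded below and invariant under a maximal compact subgroup $\U$ of $G$. Then, for every $x \in X(\C)$,
$$ \inf_{g \in G} u(gx) = \inf_{\pi(x') = \pi(x)} u(x'). $$
\end{theo}

This is the only case of \cite[Theorem 1.20]{maculan} that the formula requires.

\begin{theo} \label{thm:finite}
Let $k$ be a finite extension of $\Q_p$, with ring of integers $\fo$ and algebraic closure $\ol{k}$. Let a reductive $\fo$-group scheme $\cG$ act on $\Spec R$, where $R$ is a finitely generated $\fo$-algebra. Let $x$ be a $k$-point of $\Spec R$ such that $|f(x)| \le 1$ for all $f \in R^{\cG}$. Then there is $g \in \cG(\ol{k})$ such that $|f(gx)| \le 1$ for all $f \in R$.
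\end{theo}

\subsection{Proof of the Fundamental Formula from the local results}
Put $Q = \pi(P)$ and choose $s \in \cA_D^{\cG}$ with $s(P) \neq 0$. We claim that, for every $v \in \Vv_K$,
\begin{equation} \label{eq:local}
\|s\|_{\cM_D,v}(Q) = \sup_{g \in \cG(\C_v)} \|s\|_{\cL,v}(gP).
\end{equation}

If $v$ is an embedding, this is Theorem \ref{thm:arch} for the function $u = -\log \|s\|_{\cL,v}$ on $\cX_s \otimes_v \C$.

Let $v$ be finite. Replacing $s$ by another choice $s'$ multiplies both sides of \eqref{eq:local} by $|(s'/s)(P)|_v$, because the function $s'/s$ is invariant. To prove \eqref{eq:local} we may therefore assume that $\cY_s$ contains the reduction of $Q$ at $v$, that is, $Q \in \cY_s(\fo_v)$. Then the left-hand side is $1$ and the right-hand side is at most $1$. By \eqref{eq:charts}, the invariants of $R = \cO(\cX_s) \otimes \fo_v$ take integral values at $P$. Theorem \ref{thm:finite} provides $g$ such that $gP$ is an integral point of $\cX_s$, and then $\|s\|_{\cL,v}(gP) = 1$. This proves the claim.

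By \eqref{eq:iota} and \eqref{eq:local}, the section $s$ chosen at the start satisfies
$$ D\, \iota_v(P) = \log \|s\|_{\cL,v}(P) - \log \|s\|_{\cM_D,v}(Q) $$
for all $v$. Both terms on the right vanish for almost all $v$. Summing over $v$ and dividing by $D[K:\Q]$ gives Theorem \ref{thm:main}. \qed

\section{Preliminaries on reductive groups} \label{sec:prelim}

\subsection{Geometric reductivity}
The finite generation of $\cA^{\cG}$, hence the very statement of Theorem \ref{thm:main}, rests on geometric reductivity \cite[Theorem 1]{seshadri}. We use it in the following form, for which see \cite[Introduction and \S 9]{alper}, and also \cite{FvdK} for split groups.

\begin{theo} \label{thm:GR}
Let $\cG$ be a reductive group scheme over a field or a discrete valuation ring $\Lambda$. Let $R \to B$ be a surjective equivariant homomorphism of $\Lambda$-algebras with an action of $\cG$. For every $b \in B^{\cG}$ there is $N \ge 1$ such that $b^N$ is the image of an element of $R^{\cG}$.
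\end{theo}

Over $\C$ we identify a group with its complex points. Orbits are constructible, so their closures in the Zariski and complex topologies agree \cite[Exp.~XII, Corollaire 2.3]{sga1}.

\begin{cor} \label{cor:separation}
Let a complex reductive group $G$ act on an affine $\C$-scheme of finite type. If every invariant function takes the same value at the points $x$ and $z$, then $\ol{Gx}$ meets $\ol{Gz}$.
\end{cor}

\begin{proof}
Otherwise the function equal to $0$ on $\ol{Gx}$ and to $1$ on $\ol{Gz}$ is regular and invariant on the reduced union of these sets. It equals all its powers, so by Theorem \ref{thm:GR} it extends to an invariant function, which separates $x$ from $z$.
\end{proof}

\subsection{Polar decomposition} \label{par:polar}
Let $G \subset \GL(V)$ be a complex reductive group, $\U$ a maximal compact subgroup, and $\|\cdot\|$ a $\U$-invariant hermitian norm on $V$. The real vector space $\fp = i \Lie \U$ consists of hermitian operators, and the polar decomposition \cite[Chapter 5, \S 2]{OV} states that $G = \U \exp(\fp)$.

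Using operator norms, define the \emph{length} of $g \in G$ by
$$ \ell(g) = \log \max \{ \|g\|, \|g^{-1}\| \}. $$
This function is continuous. Submultiplicativity of the norm and the spectral theorem give
$$ \ell(gh) \le \ell(g) + \ell(h), \qquad \ell(a e^{\xi}) = \|\xi\| \quad (a \in \U,\ \xi \in \fp). $$
In particular the sets $\{\ell \le r\}$ are compact.

\section{Kempf-Ness theory: proof of Theorem \ref{thm:arch}} \label{sec:arch}

\subsection{A strictly convex perturbation}
The action of $G$ on $\cO(X)$ is locally finite, so $X$ is a closed $G$-stable subscheme of a finite-dimensional representation $V$. After adding a summand we may suppose $V$ faithful, and we use the notation of \S \ref{par:polar}. Let $F \subset V$ be the fibre of $\pi$ through $x$, a closed $G$-stable set. Fix $\varepsilon > 0$ and put
$$ w(y) = u(y) + \varepsilon \|y\|^2 \qquad (y \in F). $$
The function $w$ is continuous and $\U$-invariant. Its sublevel sets are compact because $u$ is bounded below. Let $z \in F$ be a point where it attains its minimum.

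\begin{lem} \label{lem:convex}
If $\xi \in \fp$ and $\xi z \neq 0$, then $t \mapsto w(e^{t\xi} z)$ is strictly convex on $\R$.
\end{lem}

\begin{proof}
The function $\tau \mapsto u(e^{\tau \xi} z)$ is subharmonic on $\C$. It depends only on the real part of $\tau$, since $i\xi \in \Lie \U$. It is therefore convex on $\R$. The second derivative of $\|e^{t\xi} z\|^2$ is $4 \|e^{t\xi} \xi z\|^2 > 0$.
\end{proof}

\subsection{The orbit of a minimum}

\begin{prop} \label{prop:closed}
The orbit $Gz$ is closed.
\end{prop}

\begin{proof}
Let $H$ be the stabiliser of $z$, and consider the compact, possibly empty, set
$$ S = \{ \xi \in \fp : \|\xi\| = 1 \text{ and } \ell(e^{\xi} h) \ge 1 \text{ for all } h \in H \}. $$
Every $\xi \in S$ satisfies $\xi z \neq 0$, for otherwise we could take $h = e^{-\xi}$. By Lemma \ref{lem:convex} and the minimality of $z$, the continuous function $\xi \mapsto w(e^{\xi} z) - w(z)$ is positive on $S$. It is thus bounded below on $S$ by some $c > 0$, and convexity gives
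\begin{equation} \label{eq:growth}
w(e^{t\xi} z) \ge w(z) + ct \qquad (\xi \in S,\ t \ge 1).
\end{equation}

Given $y \in Gz$, choose $g \in G$ of minimal length such that $gz = y$. This is possible because the sets $\{\ell \le r\}$ are compact. Suppose that $t = \ell(g)$ is at least $1$, and write $g = a e^{t\xi}$ with $a \in \U$, $\xi \in \fp$ and $\|\xi\| = 1$. For every $h \in H$ we have $ghz = y$, hence
$$ t \le \ell(gh) \le \ell(a e^{(t-1)\xi}) + \ell(e^{\xi} h) = t - 1 + \ell(e^{\xi} h). $$
So $\xi \in S$, and \eqref{eq:growth} applies to $w(y) = w(e^{t\xi} z)$. In all cases we obtain
$$ \ell(g) \le \max \Big\{ 1, \frac{w(y) - w(z)}{c} \Big\}. $$

Now let $y_n \in Gz$ converge to $y_\infty \in F$. The numbers $w(y_n)$ are bounded, so $y_n = g_n z$ with $\ell(g_n)$ bounded. Any limit point $g_\infty$ of $(g_n)$ satisfies $y_\infty = g_\infty z$.
\end{proof}

\subsection{Comparison of minima}
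By Corollary \ref{cor:separation} and Proposition \ref{prop:closed}, the $G$-stable set $\ol{Gx}$ meets $Gz$, so it contains $z$. Since $u$ is continuous, every $x' \in F$ satisfies
$$ \inf_{g \in G} u(gx) \le u(z) \le w(z) \le w(x') = u(x') + \varepsilon \|x'\|^2. $$
Letting $\varepsilon \to 0$ in the outer terms gives $\inf_{Gx} u \le \inf_F u$. The opposite inequality holds because $Gx \subset F$. This proves Theorem \ref{thm:arch}. \qed

\section{Integral models: proof of Theorem \ref{thm:finite}} \label{sec:finite}

Let $\varpi$ be a uniformiser of $\fo$.

\subsection{Integral points}
The next lemma is a version of the standard existence of quasi-sections. It involves no group.

\begin{lem} \label{lem:point}
Let $A$ be a finitely generated $k$-algebra which is a domain, and let $B \subset A$ be a finitely generated $\fo$-subalgebra with $\varpi^{-1} \notin B$. Then there is a homomorphism of $k$-algebras $\psi : A \to \ol{k}$ such that $|\psi(f)| \le 1$ for all $f \in B$.
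\end{lem}

\begin{proof}
The domain $A$ is finitely generated over $B$. Hence there is a non-zero $b \in B$ such that every ring homomorphism $B \to \ol{k}$ not vanishing at $b$ extends to $A$ \cite[Proposition 5.23]{AM}.

Let $\fm$ be a maximal ideal of $B$ containing $\varpi$. Its residue field is finite, by the Nullstellensatz. Choose $\fq$ maximal among the prime ideals of $B_\fm$ not containing $\varpi b$ (the zero ideal is one of them), and put $C = B_\fm/\fq$. In this noetherian local domain, $\varpi b$ is a non-zero non-unit which lies in every non-zero prime. The primes of height one are therefore minimal over $\varpi b$, and so are finite in number. They cover the maximal ideal by Krull's principal ideal theorem, so $\dim C = 1$ by prime avoidance.

It follows that $C/\varpi C$ is artinian with finite residue field, hence finite. As $\fo$ is complete and $\bigcap_n \varpi^n C = 0$, representatives of $C/\varpi C$ generate $C$ as an $\fo$-module \cite[Theorem 8.4]{matsumura}. Thus $C$ is a domain, finite over $\fo$ and containing $\fo$, so it embeds over $\fo$ in the valuation ring of $\ol{k}$. The composite $B \to C \to \ol{k}$ does not vanish at $b$, and we take for $\psi$ an extension of it to $A$.
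\end{proof}

\subsection{End of the proof}
The generic fibre $G$ of $\cG$ is smooth and connected, so $A = \cO(G)$ is a domain. The orbit map of $x$ gives a homomorphism of $\fo$-algebras
$$ \rho : R \longrightarrow A, \qquad \rho(f)(g) = f(gx), $$
which is equivariant when $\cG$ acts on $G$ by left translations. Since $\cG$ is flat, the image $B = \rho(R)$ inherits an action of $\cG$.

Suppose that $\varpi^{-1} \in B$. This element is invariant, so Theorem \ref{thm:GR} gives $N \ge 1$ and $f \in R^{\cG}$ with $\rho(f) = \varpi^{-N}$. Evaluating at the identity of $G$ yields $f(x) = \varpi^{-N}$, against the hypothesis $|f(x)| \le 1$.

Hence Lemma \ref{lem:point} applies. The homomorphism $\psi$ is a point $g \in G(\ol{k})$, and $|f(gx)| = |\psi(\rho(f))| \le 1$ for all $f \in R$. This proves Theorem \ref{thm:finite} and completes the proof of the Fundamental Formula. \qed

\section{Continuity of the metric on the quotient} \label{sec:continuity}

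We return to the notation of \S \ref{par:notation}. The following result was not used above. It shows that $h_{\ol{\cM}}$ is a height in the usual sense of Arakelov geometry.

\begin{prop}[{\cite[Theorem 4.10]{zhang}, \cite[Theorem 1.1]{maculan}}]
For every embedding $\sigma : K \to \C$, the metric $\|\cdot\|_{\cM_D,\sigma}$ is continuous.
\end{prop}

\begin{proof}
Write $X$, $Y$, $G$, $L$ for the objects obtained by base change along $\sigma$. The set $Z = \{ x \in X(\C) : \iota_\sigma(x) = 0 \}$ is defined by the closed conditions $\|ge\|(gx) \le \|e\|(x)$, for $g \in G$. It is therefore compact.

The points of $Z$ are semi-stable. Indeed, let $L^{\otimes n}$ be very ample. The fibres of its dual are identified equivariantly with lines in $V = \Gamma(X, L^{\otimes n})^\vee$, and by compactness their metric is uniformly comparable to a norm on $V$. Let $\hat{x}$ be a non-zero vector above a point $x$ which is not semi-stable. Every invariant polynomial on $V$ takes the same value at $\hat{x}$ and at $0$. By Corollary \ref{cor:separation} we have $0 \in \ol{G\hat{x}}$, hence $\iota_\sigma(x) = -\infty$.

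The map $\pi : Z \to Y(\C)$ is surjective. Indeed, let $s \in \cA_D^{\cG}$ and $y \in Y_s(\C)$. The sets $\{ \|s\|_{\cL,\sigma} \ge r \}$, for $r > 0$, are compact subsets of $X_s(\C)$. So $\|s\|_{\cL,\sigma}$ attains its maximum on $\pi^{-1}(y)$, at a point which lies in $Z$ by \eqref{eq:iota}. As a continuous surjection between compact Hausdorff spaces, $\pi|_Z$ is a topological quotient map.

Finally, for $s \in \cA_D^{\cG}$ and $x \in Z$ we have
$$ \|s\|_{\cM_D,\sigma}(\pi(x)) = \|s\|_{\cL,\sigma}(x). $$
Both sides vanish if $s(x) = 0$; otherwise this follows from Theorem \ref{thm:arch} and \eqref{eq:iota}. The right-hand side is continuous on $Z$, so $\|s\|_{\cM_D,\sigma}$ is continuous on $Y(\C)$. These sections generate $\cM_D$, which proves the proposition.
\end{proof}

\end{document}
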